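\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}[1]{{\mathbf{\uppercase{#1}}}}
\newcommand{\Con}{\mathrm{Con}}

\begin{document}

\title[Neutrabelian algebras and split centralizers]
{Neutrabelian algebras and split centralizers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the basic rules of the modular commutator,
that a finite algebra in a congruence modular variety is neutrabelian
if and only if it has centralizers split at $0$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Kearnes, Meredith and
Szendrei \cite{kms}, which states that two conditions on the commutator
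of a finite algebra are equivalent. The theorem comes from natural
duality theory \cite{clark-davey}. One of its conditions can be read off
from the subdirectly irreducible quotients of the algebra, and the other
supplies the main hypothesis of a dualizability theorem of Kearnes and
Szendrei \cite{ks}.

All algebras considered here lie in congruence modular varieties. We write
$[\alpha,\beta]$ for the commutator of two congruences, and
$(\delta:\theta)$ for the largest congruence $\gamma$ such that
$[\gamma,\theta]\leq\delta$. The two definitions below are those of
\cite{kms}. The first combines the abelian law (C4) with the neutral
law (C3).

\begin{df}\label{neutrabelian}
A subdirectly irreducible algebra (an SI) with monolith $\mu$ is a
{\bf neutrabelian SI} if each of its congruences is comparable with
$(0:\mu)$ and, for any two congruences $\gamma$ and $\eta$,
\begin{enumerate}
\item[``(C4)''] $[\gamma,\eta]=0$ when $\gamma\vee\eta\leq(0:\mu)$, and
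\item[``(C3)''] $[\gamma,\eta]=\gamma\wedge\eta$ when
$\gamma\vee\eta\not\leq(0:\mu)$.
\end{enumerate}
An algebra is {\bf neutrabelian} if all of its SI quotients are
neutrabelian SIs.
\end{df}

The second condition asks that certain centralizers decompose. If $\delta$
is a completely meet irreducible congruence, we denote its unique upper
cover by $\delta^*$.

\begin{df}\label{split}
A {\bf relevant triple} of $\m a$ is a triple $(\delta,\delta^*,\nu)$ in
which $\delta\in\Con(\m a)$ is completely meet irreducible and
$\delta^*\leq\nu=(\delta:\delta^*)$. The algebra $\m a$ has
{\bf centralizers split at $0$} if for each relevant triple there are
$\alpha,\beta\in\Con(\m a)$ with
\[
\beta\leq\delta,\qquad \alpha\wedge\beta=0,\qquad
\alpha\vee\beta=\nu,\qquad [\alpha,\alpha]=0.
\]
We then say that $(\alpha,\beta,0)$ {\bf splits} the relevant triple.
\end{df}

The result to be proved is Theorem~1.4 of \cite{kms}.

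\begin{thm}\label{main}
For a finite algebra $\m a$ in a congruence modular variety, conditions
{\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item[(1)] $\m a$ is neutrabelian.
\item[(2)] $\m a$ has centralizers split at $0$.
\end{enumerate}
\end{thm}

The proof in \cite{kms} first develops a structure theory under each of
the two hypotheses. It establishes the commutator identity (C1) and two
transfer principles of tame congruence theory, and it describes the
solvable radical of every congruence. The implication
(2)$\Rightarrow$(1) then needs a separate argument for comparability,
and (1)$\Rightarrow$(2) is finished by a computation in a quotient of the
$28$-element free modular lattice on three generators.

All of these steps can be avoided. For (2)$\Rightarrow$(1) we pass directly
from a failure of ``(C3)'' to a relevant triple whose splitting gives a
contradiction. Comparability then follows from ``(C3)'' and ``(C4)'' in
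one line. For (1)$\Rightarrow$(2) we take any minimal $\alpha$ with
$\alpha\vee[\nu,\nu]=\nu$. One use of ``(C3)'' and one use of the modular
law show that $\alpha\wedge[\nu,\nu]=0$, and this forces $\alpha$ to be
abelian.

Several ingredients come from earlier work. The choice $\beta=[\nu,\nu]$,
and the idea of shrinking $\alpha$ by intersecting it with a meet
irreducible congruence, are from the proof of \cite[Theorem~2.10]{kms}.
The inclusion $\nu\leq\lambda$ in the proof of Theorem~\ref{first} below
is obtained, by a perspectivity argument, in the proof of
\cite[Lemma~2.5]{kms}. The calculation that verifies ``(C4)'' is the one
in \cite[Lemma~2.2(1)]{kms}. Locating the failure of a commutator law at a
meet irreducible congruence is a standard device, applied to (C1) in
\cite[Theorem~10.14]{fm} and \cite[Section~2]{ks}. We prove everything
we need from these arguments.

As in \cite{kms}, Theorem~\ref{main} has the following application to
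duality.

\begin{cor}\label{dual}
A finite algebra with a cube term is dualizable whenever all of its
subalgebras are neutrabelian.
\end{cor}

\begin{proof}
Let $\m a$ be such an algebra. Having a cube term is equivalent to having
a parallelogram term, and implies that $\m a$ generates a congruence
modular variety (see \cite[Section~2]{ks}). By \cite[Theorem~1.1]{ks}, a
finite algebra $\m a$ with a parallelogram term is dualizable if, for
every subalgebra $\m b\leq\m a$ and every relevant triple
$(\delta,\delta^*,\nu)$ of $\m b$, there are
$\alpha,\beta,\kappa\in\Con(\m b)$ with
\[
\m b/\kappa\in\mathsf{SP}(\m a),\quad \beta\leq\delta,\quad
\alpha\wedge\beta=\kappa,\quad \alpha\vee\beta=\nu,\quad
[\alpha,\alpha]\leq\kappa.
\]
Theorem~\ref{main}, applied to $\m b$, provides such congruences with
$\kappa=0$.
\end{proof}

\section{The two implications}

Besides the modular law we use only the following standard facts. The
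commutator satisfies
\begin{equation}\label{rules}
[\alpha,\beta]=[\beta,\alpha]\leq\alpha\wedge\beta
\qquad\text{and}\qquad
\Bigl[\alpha,\bigvee_i\beta_i\Bigr]=\bigvee_i[\alpha,\beta_i],
\end{equation}
so it is monotone in each variable. For $\gamma,\eta\geq\tau$ we have
$[\gamma/\tau,\eta/\tau]=([\gamma,\eta]\vee\tau)/\tau$ in
$\Con(\m a/\tau)$. These rules can be found in \cite[Chapter~4]{fm}.
By Birkhoff's theorem, every congruence is the meet of the completely meet
irreducible congruences above it.

It is convenient to state Definition~\ref{neutrabelian} inside
$\Con(\m a)$. Let $\tau$ be completely meet irreducible and put
$\lambda=(\tau:\tau^*)$. Then $\lambda\geq\tau$, and $\lambda/\tau$ is the
centralizer of the monolith of $\m a/\tau$. Thus $\m a/\tau$ is a
neutrabelian SI exactly when the following hold for all congruences
$\gamma,\eta\geq\tau$.
\begin{enumerate}
\item[(a)] $[\lambda,\lambda]\leq\tau$.
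\item[(b)] If $\gamma\vee\eta\not\leq\lambda$, then
$[\gamma,\eta]\vee\tau=\gamma\wedge\eta$.
\item[(c)] If $\gamma\not\leq\lambda$, then $\lambda\leq\gamma$.
\end{enumerate}

\begin{lm}\label{cent}
Let $\delta$ be completely meet irreducible. If $\xi\not\leq\delta$ and
$[\gamma,\xi]\leq\delta$, then $\gamma\leq(\delta:\delta^*)$.
\end{lm}

\begin{proof}
We have $\delta^*\leq\xi\vee\delta$, so
$[\gamma,\delta^*]\leq[\gamma,\xi]\vee[\gamma,\delta]\leq\delta$.
\end{proof}

We begin with the implication (2)$\Rightarrow$(1) of Theorem~\ref{main},
which does not require finiteness.

\begin{thm}\label{first}
Any algebra $\m a$ in a congruence modular variety that has centralizers
split at $0$ is neutrabelian.
\end{thm}

\begin{proof}
Fix a completely meet irreducible $\tau\in\Con(\m a)$, let
$\lambda=(\tau:\tau^*)$, and let $\gamma,\eta\geq\tau$.

Item (a) is clear if $\lambda=\tau$. Otherwise $(\tau,\tau^*,\lambda)$ is
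relevant. If $(\alpha,\beta,0)$ splits it, then
$[\lambda,\lambda]\leq[\alpha,\alpha]\vee\beta=\beta\leq\tau$.

For (b), suppose that $[\gamma,\eta]\vee\tau<\gamma\wedge\eta$. We must
show that $\gamma\vee\eta\leq\lambda$. Choose a completely meet
irreducible $\delta\geq[\gamma,\eta]\vee\tau$ with
$\gamma\wedge\eta\not\leq\delta$, and let $\nu=(\delta:\delta^*)$. Since
\[
[\gamma\vee\eta,\gamma\wedge\eta]
=[\gamma,\gamma\wedge\eta]\vee[\eta,\gamma\wedge\eta]
\leq[\gamma,\eta]\leq\delta,
\]
Lemma~\ref{cent} gives $\gamma\vee\eta\leq\nu$. In particular
$\nu>\delta$, so $(\delta,\delta^*,\nu)$ is relevant. Let
$(\alpha,\beta,0)$ split this triple. From $\alpha\vee\beta=\nu>\delta$
and $\beta\leq\delta$ we get $\alpha\not\leq\delta$, hence
$\alpha\not\leq\tau$. On the other hand,
\[
[\nu,\alpha]=[\alpha,\alpha]\vee[\beta,\alpha]\leq\alpha\wedge\beta=0.
\]
Lemma~\ref{cent}, now applied at $\tau$, gives $\nu\leq\lambda$. Hence
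$\gamma\vee\eta\leq\lambda$.

For (c), suppose that $\gamma\not\leq\lambda$. Apply (b) to the pair
$\lambda$, $\gamma\vee\lambda$ and then use (a):
\[
\lambda=[\lambda,\gamma\vee\lambda]\vee\tau
=[\lambda,\gamma]\vee[\lambda,\lambda]\vee\tau\leq\gamma.\qedhere
\]
\end{proof}

It remains to prove (1)$\Rightarrow$(2). Finiteness is used only to choose
a minimal congruence, so the descending chain condition on $\Con(\m a)$
would suffice.

\begin{thm}\label{second}
Any finite neutrabelian algebra $\m a$ in a congruence modular variety has
centralizers split at $0$.
\end{thm}

\begin{proof}
Let $(\delta,\delta^*,\nu)$ be a relevant triple, and put
$\beta=[\nu,\nu]$. Item (a) for $\m a/\delta$ says that $\beta\leq\delta$.
Choose $\alpha\leq\nu$ minimal subject to $\alpha\vee\beta=\nu$. By
\eqref{rules} and monotonicity,
\begin{equation}\label{small}
[\alpha,\alpha]\leq[\alpha,\nu]\leq\alpha\wedge\beta.
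\end{equation}
So $(\alpha,\beta,0)$ splits the triple provided that
$\alpha\wedge\beta=0$. By Birkhoff's theorem it is enough to show that
every completely meet irreducible $\tau$ contains $\alpha$ or $\beta$.

Suppose that $\beta=[\nu,\nu]\not\leq\tau$. Then
$\nu\not\leq(\tau:\tau^*)$ by (a), so (b) applies to the pair
$\alpha\vee\tau\leq\nu\vee\tau$. Together with \eqref{rules} and
\eqref{small}, it yields
\[
\alpha\leq\alpha\vee\tau=[\alpha\vee\tau,\nu\vee\tau]\vee\tau
=[\alpha,\nu]\vee\tau\leq(\alpha\wedge\beta)\vee\tau.
\]
By the modular law,
\[
\alpha=\alpha\wedge\bigl((\alpha\wedge\beta)\vee\tau\bigr)
=(\alpha\wedge\beta)\vee(\alpha\wedge\tau).
\]
Joining with $\beta$ gives $\nu=(\alpha\wedge\tau)\vee\beta$. The
minimality of $\alpha$ now forces $\alpha\leq\tau$, as required.
\end{proof}

\end{document}
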